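\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\NN}{\mathbb N}\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}\newcommand{\QQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}\newcommand{\cQ}{\mathcal Q}
\newcommand{\diam}{\operatorname{Diam}}\newcommand{\inte}{\operatorname{Int}}
\newcommand{\id}{\operatorname{Id}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\renewcommand{\thepart}{\Alph{part}}

\title{The Denjoy--Rees technique for all invariant measures at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'eguin, Crovisier and Le Roux have shown how to enrich the dynamics of a homeomorphism of a manifold above one of its ergodic measures. We do this above all the invariant measures simultaneously, and for actions of any countably infinite amenable group. In particular: \emph{every compact finite-dimensional extension of a free minimal action on a compact manifold of dimension $d\geq2$ is measurably isomorphic to a minimal almost one-to-one extension on the same manifold.}

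More generally, we give a necessary and sufficient condition for a Borel extension to be realised in this way. We also show that the realisability question of these authors has a negative answer, and we characterise the aperiodic Borel automorphisms for which the answer is positive.
\end{abstract}

\section{Introduction}

\subsection{The Denjoy--Rees technique}

Rees~\cite{Ree} obtained a minimal homeomorphism of the torus with positive entropy by blowing up a set of orbits of an irrational rotation. B\'eguin, Crovisier and Le Roux turned this example into a method. Their main theorem~\cite[theorem~1.3]{BCL1} starts with a homeomorphism $R$ of a manifold and \emph{one} aperiodic ergodic measure $\mu$. It produces an extension of $R$ on the same manifold, in which $\mu$ is replaced by a prescribed skew product with Cantor fibre. When $R$ is uniquely ergodic and aperiodic, this realises $R\times h$ for every Cantor homeomorphism $h$ \cite[theorem~1.2]{BCL1}. They later showed that $\mu$ can be replaced by any of its ergodic extensions \cite[theorem~1-ter]{BCL2}.

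To our knowledge these are the strongest results of this kind on manifolds. They concern only the group $\ZZ$, and they treat one measure at a time. For instance, they do not realise $R\times h$ when $R$ is a minimal homeomorphism with uncountably many ergodic measures, such as Furstenberg's skew product on $\TT^2$~\cite{Fur}.

More is known if the new space need not be a manifold. Furstenberg and Weiss~\cite{FW} embed the measurable dynamics of a transitive extension of a minimal system in an almost one-to-one extension. Downarowicz and Lacroix~\cite{DL} obtain an isomorphism for all invariant measures when the base is symbolic or strictly ergodic. See~\cite{CG} for residually finite groups, and \cite{Wei} for the relative Jewett--Krieger theorem. Our aim is a theorem of this type in which the new space is the initial manifold.

\subsection{Realising extensions on the manifold itself}

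Throughout, $G$ is a countably infinite amenable group, $M$ is a compact topological manifold without boundary of dimension $d\geq2$, and $R$ is an action of $G$ on $M$. Actions on topological spaces are by homeomorphisms, and measures are Borel probability measures. We often write $gx$ for $R_g(x)$.

Consider a Borel action on a standard Borel space. A Borel set is \emph{null} if every invariant measure gives it measure zero, and \emph{full} if its complement is null. As in~\cite{BCL1}, two actions are \emph{isomorphic} if there is an equivariant Borel bijection between invariant full sets. A \emph{Borel extension} of $R$ is a Borel action $S$ on a standard Borel space $Y$, with an equivariant Borel map $\pi:Y\to M$. Two extensions are isomorphic \emph{over $R$} if the isomorphism commutes with the maps to $M$.

\begin{theo}\label{t.compact}
Assume that $R$ is free. Let $S$ be an action on a finite-dimensional compact metrisable space $Y$, and let $\pi:Y\to M$ be a continuous equivariant surjection. Then there are an action $f$ on $M$ and a continuous surjection $\Phi:M\to M$, with $\Phi\circ f_g=R_g\circ\Phi$, such that $f$ and $S$ are isomorphic over $R$. If $R$ is minimal (resp.\ transitive), so is $f$.
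\end{theo}

Already for $G=\ZZ$, this removes unique ergodicity from \cite[theorem~1.2]{BCL1}, and replaces $R\times h$ by any compact finite-dimensional extension.

\subsection{A more general statement}

Call a metrisable space \emph{admissible} if it is a countable union of finite-dimensional compact sets. An extension $(Y,S,\pi)$ is \emph{admissible} if $Y$ is admissible, $S$ acts by homeomorphisms and $\pi$ is continuous. Here is our main result.

\begin{theo}\label{t.main}
Let $\Lambda\subset M$ be an invariant $F_\sigma$ set on which $R$ is free, and let $(Y,S,\pi)$ be a Borel extension with $\pi(Y)\subset\Lambda$. The following are equivalent.
\begin{enumerate}
\item Every ergodic measure carried by $\Lambda$ lifts to an invariant measure on $Y$, and $S$ is isomorphic over $R$ to an admissible extension.
\item There are an action $f$ on $M$ and a continuous surjection $\Phi:M\to M$, with $\Phi\circ f_g=R_g\circ\Phi$, such that $f$ is isomorphic over $R$ to
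$$(Y,S)\ \sqcup\ (M\setminus\Lambda,R).$$
\end{enumerate}
In this case one can require that $\Phi$ is one-to-one above $M\setminus\overline\Lambda$, that the points which are alone in their $\Phi$-fibre form a residual set, and that $f$ is minimal (resp.\ transitive) whenever $R$ is.
\end{theo}

Theorem~\ref{t.compact} is the case $\Lambda=M$, since invariant measures of an amenable group lift to compact extensions. Theorem~\ref{t.main} also contains \cite[theorem~1.3]{BCL1} (see subsection~\ref{ss.proof}). It gives the following form of \cite[theorem~1-ter]{BCL2} for amenable groups.

\begin{coro}\label{c.ergodic}
Let $\mu$ be an ergodic measure for which $R$ is almost everywhere free, and let $\nu$ be an ergodic extension of $\mu$ on a standard Borel space. There is a topological extension $f$ of $R$ on $M$ in which $\mu$ has a unique invariant lift, isomorphic to $\nu$. Every other ergodic measure has a unique invariant lift, isomorphic to itself. If $R$ is minimal, so is $f$.
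\end{coro}

Take for $\nu$ the product of $\mu$ with a Bernoulli shift, and apply the variational principle. One finds that \emph{if $M$ carries a free strictly ergodic action $R$ of $G$, then it carries strictly ergodic actions of $G$ with every topological entropy in $[h_{\rm top}(R),+\infty]$.} An example is the discrete Heisenberg group, acting on the Heisenberg nilmanifold by two generic translations.

Appendix~\ref{a.examples} shows that amenability, freeness on $\Lambda$ and the $F_\sigma$ condition cannot be dropped, and that admissibility is not automatic. One natural point remains open. We do not know whether every \emph{infinite-dimensional} compact metrisable extension satisfies condition~1. For those we only realise the right ergodic systems, possibly with the wrong multiplicities (proposition~\ref{p.infinite}).

\subsection{Realising measurable systems}

Question~1 of~\cite{BCL1} asks whether every measurable dynamical system is isomorphic to a homeomorphism of a manifold. In the next statement, manifolds are second countable but need not be compact.

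\begin{theo}\label{t.question}
An aperiodic Borel automorphism is isomorphic to a homeomorphism of some manifold if and only if it is isomorphic to a homeomorphism of an admissible space. The manifold can then be taken to be $\RR^3$. The map $(x,y)\mapsto(x,x+y)$ on $(\TT\setminus\QQ)\times\TT$ is isomorphic to no homeomorphism of a manifold.
\end{theo}

\subsection{Outline of the construction}

The general scheme is that of Rees and of~\cite{BCL1}. The action $f$ is a limit of conjugates of $R$. Each new conjugacy commutes with $R$ along the columns of a tower, and the sets where commutation fails are kept very small. Three further ingredients are needed.

First, the towers must be made of disjoint balls and must serve all the measures together. We get them from a general position argument.

Second, $Y$ is not compact, so a construction by finite approximations tends to create invariant measures on $\overline Y\setminus Y$. We detect them by comparing two averages along each column. The columns where they appear are then replaced by the best available ones.

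Third, no measure may live on the rest of the blown-up fibres. In~\cite{BCL1} this is obtained with ``waste bins''. Here each ball is cut into slabs along thin walls, and the slabs are sent into prescribed small sets. The walls change position along a column, so that every orbit rarely meets them.

\subsection{Structure of the paper}

Part~A constructs the towers. Part~B replaces $Y$ by a space of paths in a Bratteli-type diagram. Part~C realises this space in $M$ and proves theorem~\ref{t.main}. In each part we state hypotheses, derive their consequences, and then show that they can be satisfied. The appendices contain the counterexamples and the proof of theorem~\ref{t.question}. No result of~\cite{BCL1,BCL2} is used.

\part{Construction of the towers}

\section{General position}

The arguments of this section adapt two classical ideas. Oxtoby and Ulam~\cite{OU} move a nowhere dense set off a given measure, and Lindenstrauss~\cite{Lin} finds small boundaries in finite dimension.

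\begin{lemma}\label{l.thin}
Let $G$ act freely on a metrisable space $X$ covered by a countable invariant family $\cK$ of compact sets. Let $N_1,N_2,\dots$ be closed sets. Assume that, for every $i$ and every $K\in\cK$, the number of points of an orbit in $N_i\cap K$ is bounded. Then some invariant full $\sigma$-compact set is disjoint from all the $N_i$.
\end{lemma}

\begin{proof}
Let $N$ be a compact set containing at most $k$ points of each orbit, and let $g_1,\dots,g_m$ be distinct. Any $k+1$ of the compact sets $g_jN$ have empty intersection. This remains true for a small open neighbourhood $U$ of $N$, so $\nu(U)\leq k/m$ for every invariant measure $\nu$.

Apply this to the countably many sets $gN_i\cap K$. For each $\varepsilon>0$ we get a compact set $K_\varepsilon\subset K$ which misses every $gN_i$, with $\nu(K\setminus K_\varepsilon)<\varepsilon$ for every invariant $\nu$. Take the union of the translates of the sets $K_{1/p}$, for $K\in\cK$ and $p\geq1$.
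\end{proof}

A \emph{box} is the image of $[0,1]^d$ under an open embedding $\RR^d\to M$.

\begin{prop}\label{p.boxes}
Let $\Lambda$ be an invariant $F_\sigma$ set on which $R$ is free. There is an invariant $\sigma$-compact set $\Lambda'$, full in $\Lambda$, with the following property. Every compact set $L\subset\Lambda'$ is covered by finitely many disjoint, arbitrarily small boxes which meet $L$ and whose boundaries miss $\Lambda'$.
\end{prop}

\begin{proof}
Let $\Sigma\subset M$ be closed and nowhere dense. We claim that, for a generic homeomorphism $\psi$ of $M$, each free orbit has at most $d$ points in $\psi(\Sigma)$.

Fix distinct $g_0,\dots,g_d$ and a chart $\varphi:\RR^d\to U$ such that the $g_iU$ are disjoint. Put $K=\varphi([-1,1]^d)$. For given $g_0,\dots,g_d$, countably many such sets $K$ cover the free points. So it suffices to show that the open condition
\begin{equation}\label{e.generic}
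K\cap\bigcap_{i=0}^d g_i^{-1}\psi(\Sigma)=\emptyset
\end{equation}
is dense. For small $t$, let $W_i$ be the set of points of $\RR^d$ having a coordinate within $t/(3d+3)$ of $t(\ZZ+\frac i{d+1})$. Each coordinate can serve only one index $i$, so $W_0\cap\dots\cap W_d=\emptyset$. The set $W_i$ is a neighbourhood of the walls of a cubical grid. In each cube of this grid meeting $[-1,1]^d$, choose a small cube disjoint from $\varphi^{-1}g_i^{-1}\psi(\Sigma)$. Expanding it, by a homeomorphism which fixes the walls, pushes this set into $W_i$. Transport these homeomorphisms by $R_{g_i}\circ\varphi$. Their supports for different $i$ are disjoint, and they are close to the identity. Composing $\psi$ with them gives~\eqref{e.generic}, and the claim follows.

Now cover $M$ by finitely many charts $\varphi:\RR^d\to M$. The images of the rational coordinate hyperplanes form a countable union of closed nowhere dense sets $\Sigma$. Replace the charts by $\psi\circ\varphi$, with $\psi$ generic for all these sets. Lemma~\ref{l.thin} gives $\Lambda'$ whose points have only irrational coordinates, in every chart. Split $L$ into clopen pieces, each lying in one chart. Cover each piece by the cubes of a fine rational grid which meet it, and shrink them slightly to disjoint cubes with rational vertices.
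\end{proof}

\begin{prop}\label{p.cantor}
Let $G$ act freely on an admissible space $Y$. Some invariant full $\sigma$-compact subset of $Y$ has a continuous equivariant injection into a Cantor set $C$ with an action of $G$.
\end{prop}

\begin{proof}
Cover $Y$ by a countable invariant family $\cK$ of finite-dimensional compact sets. Let $K\in\cK$ have dimension $k$, and let $g_0,\dots,g_k$ be distinct. The set $\bigcap_i g_i^{-1}K$ is a finite union of compact sets $K'$ for which the $g_iK'$ are disjoint. By Tietze's theorem, the linear map
$$C_b(Y)\to C(K',\RR^{k+1}),\qquad u\mapsto (u\circ g_i)_{i},$$
is onto, hence open. Since $\dim K'\leq k$, the maps which avoid $0$ form a dense open set \cite[theorem~VI.1]{HW}. So for generic $u$, and every $K\in\cK$, each orbit has at most $\dim K$ points in $K\cap u^{-1}(0)$.

By approximating Urysohn functions, choose countably many such functions $u_i$ whose signs separate points. Remove their zero sets by lemma~\ref{l.thin}, and send $y$ to $(\operatorname{sign}u_i(gy))_{i,g}\in\{\pm\}^{\NN\times G}$.
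\end{proof}

\paragraph{Standing assumptions.} Assume condition~1 of theorem~\ref{t.main}. We may take $Y$ admissible, and we may replace $\Lambda$ and $Y$ by invariant full $\sigma$-compact subsets, with $\pi(Y)\subset\Lambda$. So, until subsection~\ref{ss.proof}, we assume that:
\begin{itemize}
\item[--] $\Lambda$ itself has the property stated in proposition~\ref{p.boxes};
\item[--] $Y$ is an invariant $\sigma$-compact subset of $\Lambda\times C$ for the diagonal action, and $\pi$ is the first projection.
\end{itemize}

\section{Nested castles}

\subsection{Definitions and hypotheses $\mathbf{A_{1,2,3}}$}

A \emph{castle} is a finite family $\cE$ of disjoint boxes, with a finite set $F_B\subset G$ containing the identity for each $B\in\cE$. We require that the boxes $gB$, $g\in F_B$, are distinct elements of $\cE$, and that $F_{gB}=F_Bg^{-1}$ for $g\in F_B$. These boxes form the \emph{column} of $B$.

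We consider castles $(\cE_n)_{n\geq0}$ with $\cE_0=\emptyset$. The elements of $\cE_n$ are the boxes \emph{of order $n$}, and $E_n$ is their union. Fix finite symmetric sets $T_0\subset T_1\subset\cdots$ which contain the identity and exhaust $G$. A box $B'$ of order $n$ is \emph{deep} if it lies in a box $B$ of order $n-1$ with
$$T_nF_B\subset F_{B'}\qquad\text{and}\qquad|F_{B'}|\geq2^n|F_B|.$$
In particular $T_n\subset F_{B'}$. Let $\Omega_0$ be the set of points which lie in a deep box of order $n$ for all large $n$.

\begin{itemize}
\item[$\mathbf{A_1}$] \emph{(Nesting)} If a box $B'$ meets a box $B$ of smaller order, then $B'\subset\inte B$. If moreover the orders are consecutive, then $F_B\subset F_{B'}$.
\item[$\mathbf{A_2}$] \emph{(Exhaustion)} The set $\Lambda\setminus\Omega_0$ is null.
\item[$\mathbf{A_3}$] \emph{(Decay)} Every box meets $\Lambda$ and its boundary misses $\Lambda$. The maximal diameter of the boxes of order $n$ tends to $0$.
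\end{itemize}

\subsection{Consequences}

For $B'\subset B$ of consecutive orders, the boxes $gB'$ with $g\in F_B$ form the \emph{sub-column} of $B'$. They are all deep if one of them is. For $x\in E_n$, let $B_n(x)$ be the box of order $n$ containing $x$, and put $F_n(x)=F_{B_n(x)}$.

Let $K_n=\bigcap_{k\geq n}E_k$. If $x\in K_n$, then for $k\geq n$
$$B_{k+1}(x)\subset\inte B_k(x)\qquad\text{and}\qquad F_k(x)\subset F_{k+1}(x).$$
Hence $gx\in K_n$ for $g\in F_n(x)$. If $x\in\Omega_0$ and $g\in G$, then for large $n$ the boxes $B_{n+1}(x)$ and $B_{n+1}(gx)$ are in the same sub-column. In particular $\Omega_0$ is invariant.

\begin{lemma}\label{l.average}
Let $\nu$ be an ergodic measure for a Borel extension $p:X\to\Omega_0$. Let $(\phi_n)$ be uniformly bounded Borel functions converging pointwise to $\phi$. Then for $\nu$-almost every $\xi$,
$$\frac1{|F_n(p\xi)|}\sum_{g\in F_n(p\xi)}\phi_n(g\xi)\longrightarrow\int\phi\,d\nu .$$
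\end{lemma}

\begin{proof}
Define the $n$-class of $\xi$ as $F_n(p\xi)\xi$ if $p\xi\in K_n$, and as $\{\xi\}$ otherwise. This gives an increasing sequence of finite Borel equivalence relations whose union is the orbit relation. Averaging over the $n$-classes is the conditional expectation on the $\sigma$-algebra of saturated sets. These $\sigma$-algebras decrease to the invariant one. So the reverse martingale theorem gives the result when $\phi_n=\phi$. For the general case, apply it also to $\sup_{k\geq m}|\phi_k-\phi|$ and let $m\to\infty$.
\end{proof}

\subsection{Realisation of hypotheses $\mathbf{A_{1,2,3}}$}

We use the clopen form of the Ornstein--Weiss tower theorem, due to Kerr and Szab\'o \cite[theorem~3.13 and its proof, proposition~3.3]{KS}. It gives the following.

\begin{theo}\label{t.KS}
Let $G$ act freely on a zero-dimensional compact metrisable space. Let $T\subset G$ be finite and $\varepsilon>0$. There are finitely many clopen sets $V_i$ and finite sets $F_i\subset G$ such that the sets $gV_i$, $g\in F_i$, are pairwise disjoint, and the union of those with $Tg\subset F_i$ has measure larger than $1-\varepsilon$ for every invariant measure.
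\end{theo}

This theorem also holds in $\Lambda$, with relatively clopen $V_i$. Indeed $\Lambda$ is zero-dimensional. For each $s\neq e$, partition it into a sequence of clopen sets, each disjoint from its image by $s$. Colour these sets in turn, giving $x$ the least colour not yet used at $sx$ or $s^{-1}x$. This yields a continuous map $c_s:\Lambda\to\{0,1,2\}$ with $c_s(sx)\neq c_s(x)$. Then $x\mapsto(c_s(gx))_{s,g}$ is a continuous equivariant map into the compact space of all $\xi$ with $\xi(s,sg)\neq\xi(s,g)$ for all $s,g$. The action on this space is free, and we pull back the sets given by theorem~\ref{t.KS}.

\begin{prop}\label{p.castles}
Castles satisfying $\mathbf{A_{1,2,3}}$ can be constructed inductively. Once $\cE_0,\dots,\cE_n$ are known, the boxes of $\cE_{n+1}$ can be taken arbitrarily small.
\end{prop}

\begin{proof}
Write $\Lambda$ as an increasing union of compact sets $L_n$. Given $\cE_n$, choose a finite set $T\ni e$ such that $T_{n+1}F_B\subset T$ and $|T|\geq2^{n+1}|F_B|$ for every $B\in\cE_n$. Take $V_i\subset\Lambda$ and $F_i$ as above, for $T^*=T\cup\bigcup_BF_BT$ and $\varepsilon=2^{-n}$. For $x\in V_i$ put
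$$F(x)=\{g\in F_i:\ gx\notin E_n\ \text{ or }\ F_n(gx)g\subset F_i\}.$$
This set is locally constant in $x$, because the boundaries of the boxes miss $\Lambda$. If $g\in F(x)$ and $gx\in E_n$, then $F_n(gx)g\subset F(x)$. If $T^*g\subset F_i$, then $Tg\subset F(x)$.

Split each compact set $V_i\cap F_i^{-1}L_n$ into clopen pieces on which $F(x)$ is a constant set $F$. Cover each piece by boxes $X$ as in proposition~\ref{p.boxes}. Let $\cE_{n+1}$ consist of the boxes $gX$ with $g\in F$, and put $F_{gX}=Fg^{-1}$. The corresponding translates of the pieces are disjoint compact sets which miss the boundaries of all earlier boxes. So, if the boxes $X$ are small enough, $\cE_{n+1}$ is a castle and $\mathbf{A_1}$ holds.

For every invariant measure on $\Lambda$, all points of $L_n$ outside a set of measure $2^{-n}$ lie in a box $B'\in\cE_{n+1}$ with $T\subset F_{B'}$. Such a box is deep as soon as it lies in $E_n$. The Borel--Cantelli lemma gives $\mathbf{A_2}$.
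\end{proof}

\part{A combinatorial model for $Y$}

\section{Marks and paths}

\subsection{Cells and hypotheses $\mathbf{B_{1,2}}$}

For each box $B$ of order $n$, choose a finite clopen partition $\cQ_B$ of $C$ with mesh less than $1/n$. Do this so that $\cQ_{gB}=g\cQ_B$ for $g\in F_B$, and so that $\cQ_{B'}$ refines $\cQ_B$ when $B'\subset B$. A \emph{cell over $B$} is a set $a=B\times Q$ with $Q\in\cQ_B$. Its order is $n$, and its column is $\{ga:g\in F_B\}$. For a function $u$ on boxes or on cells, $\bar u$ denotes its mean along columns.

We shall \emph{mark} some columns of boxes and, independently, some columns of cells. A box is \emph{active} if it is deep and unmarked. This property is constant along sub-columns. Let $\Omega$ be the set of points which lie in an active box of order $n$ for all large $n$. Let $Y_0$ be the set of points of $\Omega\times C$ which lie in only finitely many marked cells. Both sets are invariant.

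\begin{itemize}
\item[$\mathbf{B_1}$] \emph{(Marked boxes)} The sets $\Omega$ and $\Lambda$ differ by a null set.
\item[$\mathbf{B_2}$] \emph{(Marked cells)} The sets $Y_0$ and $Y$ differ by a null set.
\end{itemize}

\subsection{Consequences: the space of paths}

By induction on the order, we define the \emph{score} $v(a)\in(0,1]$ of each cell, and a \emph{default cell} $a_B^*$ over each box $B$.

Once the scores of order $n$ are known, choose $a^*_B$ to maximise $\bar v$ among the cells over $B$, in such a way that $a^*_{gB}=ga_B^*$ for $g\in F_B$. Let $a'$ be a cell of order $n+1$. If it lies in no cell of order $n$, put $v(a')=1$. Otherwise it lies in a cell $a$ over some $B\in\cE_n$, and we define its \emph{parent} $\tau(a')$ and its score as follows:
\begin{itemize}
\item[--] if $a$ is unmarked, $\tau(a')=a$ and $v(a')=v(a)$;
\item[--] if $a$ is marked, $\tau(a')=a_B^*$ and $v(a')=\frac12v(a^*_B)$. We call this a \emph{break}.
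\end{itemize}
Note that $\tau(ga')=g\tau(a')$ for $g\in F_B$.

A \emph{path} consists of a point $x\in\Omega$ and cells $a_n$ over $B_n(x)$, given for all $n$ with $x\in K_n$, such that $a_n=\tau(a_{n+1})$. A path is determined by $x$ and its cells of large order. The paths form a standard Borel space $P$. The group acts on $P$ by $g(x,(a_n))=(gx,(ga_n))$, for large $n$. By the equivariance of $\tau$, the cell of order $n$ of this new path is $ga_n$ whenever $x\in K_n$ and $g\in F_n(x)$.

\begin{prop}\label{p.paths}
Under $\mathbf{B_{1,2}}$, the space $P$ is isomorphic over $R$ to $Y$.
\end{prop}

\begin{proof}
If a path has finitely many breaks, its cells of large order are nested and unmarked. They shrink to a point of $Y_0$. This defines an equivariant Borel bijection from the set of such paths onto $Y_0$. It remains to show that the invariant set $P_\infty$ of paths with infinitely many breaks is null.

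Suppose that it carries an ergodic measure, with projection $\mu$ on $\Omega$. Along a path in $P_\infty$ we have $v(a_n)\to0$. By lemma~\ref{l.average}, $\bar v(a_n)\to0$ almost everywhere. Since $a_n$ is a default cell infinitely often,
\begin{equation}\label{e.default}
\liminf_n\ \max\{\bar v(a):\ a\text{ is a cell over }B_n(x)\}=0\qquad\text{for $\mu$-almost every }x.
\end{equation}
On the other hand, $\mu$ is carried by $\Lambda$. So it has an ergodic lift to $Y$, hence to $P\setminus P_\infty$. Along a path with finitely many breaks, $v(a_n)$ is eventually a positive constant. By lemma~\ref{l.average}, $\bar v(a_n)$ has a positive limit almost everywhere for this lift. This contradicts~\eqref{e.default}.
\end{proof}

\subsection{Realisation of hypotheses $\mathbf{B_{1,2}}$}

\begin{prop}\label{p.marks}
There is a rule for marking columns, in which the marks of order $n$ depend only on the boxes and cells of order at most $n$, and for which $\mathbf{A_{1,2,3}}$ imply $\mathbf{B_{1,2}}$.
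\end{prop}

\begin{proof}
We begin with the boxes. Write $\Lambda$ as a union of compact sets $L_j$ and put $w=\sup_j2^{-j}\mathbf 1_{L_j}$. This function is upper semicontinuous, and it is positive exactly on $\Lambda$. For a box $B$, let $w(B)$ be its maximum on $B$.

Define weights $u$ and marks inductively. If $B'$ of order $n+1$ lies in $B$ of order $n$, put $u(B')=u(B)/2$ when $B$ is marked, and $u(B')=u(B)$ otherwise. If $B'$ lies outside $E_n$, put $u(B')=1$. \emph{Mark the column of $B'$ when $\bar u(B')>\bar w(B')$.}

For $x\in\Omega_0$ we have $w(B_n(x))\to w(x)$. The weights $u(B_n(x))$ converge to a limit $u_\infty(x)$, which is positive exactly when $x\in\Omega$. Let $\mu$ be an ergodic measure on $\Omega_0$. By lemma~\ref{l.average}, almost everywhere
$$\bar u(B_n(x))\to\int u_\infty\,d\mu\qquad\text{and}\qquad\bar w(B_n(x))\to\int w\,d\mu .$$
If $\mu(\Lambda)=1$ and $\mu(\Omega)=0$, the first limit is zero and the second is positive. Then $B_n(x)$ is eventually unmarked, so $x\in\Omega$, a contradiction. If $\mu(\Lambda)=0$ and $\mu(\Omega)=1$, the first limit is positive and the second is zero. Then $B_n(x)$ is eventually marked, again a contradiction. So $\mu(\Lambda)=\mu(\Omega)$. Ergodic decomposition and $\mathbf{A_2}$ give $\mathbf{B_1}$.

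Apply the same rule to the cells, with $Y\subset M\times C$ in place of $\Lambda\subset M$. The same argument shows that $Y_0$ and $Y\cap(\Omega\times C)$ differ by a null set. Together with $\mathbf{B_1}$, this gives $\mathbf{B_2}$.
\end{proof}

\part{Insertion of the paths in the manifold}

\section{The sequence of conjugacies}

\subsection{Hypotheses $\mathbf{C_{1,\dots,7}}$}

We consider homeomorphisms $H_n$ of $M$, and put
$$\Psi_n=H_1\circ\dots\circ H_n,\qquad\Phi_n=\Psi_n^{-1},\qquad f^n_g=\Psi_n\circ R_g\circ\Phi_n,$$
with $H_0=\Psi_0=\Psi_{-1}=\id$. To each cell $a$ we attach a small box $D(a)$, its \emph{label}. Let $D_n$ be the union of the labels of order $n$. Fix a metric on $M$, and a sequence of non-empty open sets $(U_n)$ in which each element of a countable basis appears infinitely often.

\begin{itemize}
\item[$\mathbf{C_1}$] \emph{(Support and commutation)} $H_n$ is the identity outside $E_n$ and preserves each $B\in\cE_n$. On $B$ it commutes with $R_g$ for $g\in F_B$.
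\item[$\mathbf{C_2}$] \emph{(Small boxes)} There are numbers $0<\delta_n\leq\delta_{n-1}/2$ such that $\diam(sB)\leq\delta_n$ for $B\in\cE_n$ and $s\in T_n$. The map $\Psi_{n-2}$ sends sets of diameter at most $2\delta_n$ to sets of diameter at most $2^{-n}$.
\item[$\mathbf{C_3}$] \emph{(Labels)} The labels of the cells $a$ over $B\in\cE_n$ are disjoint and lie in $\inte B$. They satisfy $D(ga)=gD(a)$ for $g\in F_B$, and $\diam\Psi_{n-1}(D(a))\leq2^{-n-1}$.
\item[$\mathbf{C_4}$] \emph{(Inactive boxes stay small)} If $B\in\cE_n$ is not active, then $\diam\Psi_{n-1}(B)\leq2^{-n}$.
\item[$\mathbf{C_5}$] \emph{(Parents)} If $a'$ is a cell over an active box of order $n+1$, then $H_n(D(a'))\subset D(\tau(a'))$.
\item[$\mathbf{C_6}$] \emph{(Little waste)} Let $y\in B'\in\cE_{n+1}$. The proportion of $g\in F_{B'}$ for which $gB'$ is active and $H_n(gy)\notin D_n$ is at most $2^{-n}$.
\item[$\mathbf{C_7}$] \emph{(Thin fibres)} $\Phi_n(U_n)\not\subset E_n\cap E_{n+1}$.
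\end{itemize}

\subsection{Topological consequences}

\begin{prop}\label{p.limit}
The maps $\Phi_n$ converge uniformly to a continuous surjection $\Phi$. For each $s\in G$, the maps $f_s^n$ converge uniformly. Their limits form an action $f$ such that $\Phi\circ f_s=R_s\circ\Phi$.
\end{prop}

\begin{proof}
By $\mathbf{C_{1,2}}$ we have $d(\Phi_n,\Phi_{n-1})\leq\delta_n$. So $\Phi$ exists, it is onto by compactness, and $d(\Phi,\Phi_n)\leq2\delta_{n+1}$.

Let $s\in T_{n-1}$ and $x\in M$. The images of $\Psi_n(x)$ by $f^n_s$ and $f_s^{n-1}$ are
$$z_1=\Psi_{n-1}(H_n(sx))\qquad\text{and}\qquad z_2=\Psi_{n-1}(sH_n(x)).$$
If $x\in E_n$ and $s\in F_n(x)$, they coincide by $\mathbf{C_1}$. Otherwise we compare both of them with $z_0=\Psi_{n-1}(sx)$.

If $sx\notin E_n$, then $z_1=z_0$. If $sx$ lies in $A\in\cE_n$, then $s^{-1}\notin F_A$, since we have excluded the first case. So $A$ is not deep, and $d(z_1,z_0)\leq2^{-n}$ by $\mathbf{C_4}$.

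If $x\notin E_n$, then $z_2=z_0$. If $x$ lies in $B\in\cE_n$, then $s\notin F_B$, and both $z_0$ and $z_2$ lie in $\Psi_{n-1}(sB)$. No deep box $A$ of order $n-1$ meets $sB$. Indeed, $s^{-1}A$ would then be a box of order $n-1$ meeting $B$, and $\mathbf{A_1}$ would give $s\in F_{s^{-1}A}\subset F_B$. By $\mathbf{C_4}$, the maps $\Psi_{n-1}$ and $\Psi_{n-2}$ therefore differ by at most $2^{-n+1}$ on $sB$. With $\mathbf{C_2}$, this gives $d(z_2,z_0)\leq5\cdot2^{-n}$.

Hence $d(f_s^n,f_s^{n-1})\leq6\cdot2^{-n}$. The relations $f^n_sf^n_t=f^n_{st}$ and $\Phi_nf_s^n=R_s\Phi_n$ pass to the limit. In particular each $f_s$ is a homeomorphism.
\end{proof}

A box $B$ of order $n$ is preserved by every $H_k$ with $k\geq n$. So $\Phi_k^{-1}(B)$ does not depend on $k\geq n-1$, and
\begin{equation}\label{e.trap}
\Phi^{-1}(\inte B)\subset\Phi_k^{-1}(B)\subset\Phi^{-1}(B)\qquad(k\geq n-1).
\end{equation}
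Suppose that $x=\Phi(z)\in K_n$ and $g\in F_n(x)$. For every $k\geq n$, we have $\Phi_k(z)\in B_k(x)$ and $g\in F_k(x)$. So $f^k_g(z)=f_g^{k-1}(z)$ by $\mathbf{C_1}$. Therefore
\begin{equation}\label{e.commute}
\Phi_k(f_gz)=g\,\Phi_k(z)\qquad(k\geq n-1).
\end{equation}

\begin{prop}\label{p.fibres}
The map $\Phi$ is one-to-one above $M\setminus\Omega$, and $\Phi^{-1}(\Omega)$ is meagre.
\end{prop}

\begin{proof}
Suppose that $x=\Phi(z)$ lies in no active box of order $n$. By~\eqref{e.trap}, neither does $\Phi_n(z)$. So $z=\Psi_{n-1}(H_n\Phi_nz)$ is within $2^{-n}$ of $\Psi_{n-1}(\Phi_nz)$, by $\mathbf{C_4}$. This last point is within $2^{-n-1}$ of $\Psi_{n-1}(x)$, by $\mathbf{C_2}$. Hence $\diam\Phi^{-1}(x)\leq3\cdot2^{-n}$. If $x\notin\Omega$, this holds for infinitely many $n$.

The set $\Phi^{-1}(\Omega)$ is covered by the closed sets $\Phi^{-1}(K_m)$. If one of them had interior points, it would contain some $U_n$ with $n\geq m$. Then~\eqref{e.trap} would give $\Phi_n(U_n)\subset E_n\cap E_{n+1}$, contradicting $\mathbf{C_7}$.
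\end{proof}

\subsection{Measurable consequences}

\begin{prop}\label{p.iso}
The restriction of $f$ to $\Phi^{-1}(\Omega)$ is isomorphic over $R$ to $P$.
\end{prop}

\begin{proof}
Let $\xi=(x,(a_n))$ be a path. By $\mathbf{C_{3,5}}$, the sets $\Psi_{n-1}(D(a_n))$ decrease for large $n$, and shrink to a point $\theta(\xi)$. We have $\Phi(\theta(\xi))=x$ by~\eqref{e.trap}. The map $\theta$ is Borel. It is injective because labels of the same order are disjoint, and equivariant by~\eqref{e.commute} and $\mathbf{C_3}$.

Its image is the set of $z\in\Phi^{-1}(\Omega)$ such that $\Phi_{n-1}(z)\in D_n$ for all large $n$. Indeed, for such a point $z$, define $a_n$ by $\Phi_{n-1}(z)\in D(a_n)$. By~\eqref{e.trap}, $a_n$ lies over $B_n(\Phi z)$, which is active for large $n$. Since $\Phi_{n-1}(z)=H_n(\Phi_nz)$, hypothesis $\mathbf{C_5}$ gives $a_n=\tau(a_{n+1})$.

We show that this image is full. Let $Z_n$ be the set of $z\in\Phi^{-1}(K_{n+1})$ such that $B_{n+1}(\Phi z)$ is active and $\Phi_{n-1}(z)\notin D_n$. The set $\Phi^{-1}(K_{n+1})$ is partitioned into the finite classes $\{f_gz:g\in F_{n+1}(\Phi z)\}$. Given $z$, put $y=\Phi_n(z)\in B_{n+1}(\Phi z)$. By~\eqref{e.commute}, we have $\Phi_{n-1}(f_gz)=H_n(gy)$ on the class of $z$. So, by $\mathbf{C_6}$, the set $Z_n$ occupies a proportion at most $2^{-n}$ of each class. Thus $\nu(Z_n)\leq2^{-n}$ for every $f$-invariant measure $\nu$. The Borel--Cantelli lemma concludes the proof.
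\end{proof}

\subsection{Realisation of hypotheses $\mathbf{C_{1,\dots,7}}$}

The following lemma is where we need $d\geq2$.

\begin{lemma}\label{l.move}
Let $X_1,\dots,X_r$ be disjoint boxes in the interior of a box $B$, and let $O_1,\dots,O_r$ be non-empty open subsets of $\inte B$. Some homeomorphism with compact support in $\inte B$ sends each $X_i$ into $O_i$.
\end{lemma}

\begin{proof}
Choose $x_i\in\inte X_i$ and distinct points $y_i\in O_i$. As $d\geq2$, some compactly supported homeomorphism of $\inte B$ sends each $x_i$ to $y_i$. Precede it by radial contractions, supported in disjoint neighbourhoods of the $X_i$, which send each $X_i$ very close to $x_i$.
\end{proof}

\begin{prop}\label{p.realise}
Hypotheses $\mathbf{A_{1,2,3}}$, $\mathbf{B_{1,2}}$ and $\mathbf{C_{1,\dots,7}}$ can be satisfied simultaneously.
\end{prop}

\begin{proof}
Assume that the castles and labels of order at most $n$ are known, as well as $H_k$ for $k\leq n-1$. For $n=0$ there is nothing to assume.

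\paragraph{Step 1. The castle $\cE_{n+1}$.} Since $\Psi_{n-1}$ is known, we can fix $\delta_{n+1}$. Proposition~\ref{p.castles} then provides $\cE_{n+1}$ satisfying $\mathbf{C_2}$. Choose its cells, and mark the columns as in proposition~\ref{p.marks}. The active boxes and the parents of order $n+1$ are now determined.

\paragraph{Step 2. Slabs.} Consider a column of $\cE_{n+1}$. Identify one of its boxes with $[0,1]^d$, and transport this identification along the column by $R$. Number the cells over this box from $1$ to $r$, and transport the numbering too. Choose interior points $p_1,\dots,p_r$ with increasing first coordinates.

To each active sub-column of this column assign $r-1$ open intervals. The closure of the $j$-th one lies strictly between the first coordinates of $p_j$ and $p_{j+1}$. Intervals assigned to different sub-columns are disjoint. From each box of the sub-column, remove the points whose first coordinate lies in one of its intervals. There remain $r$ disjoint boxes, called \emph{slabs}. The $j$-th slab contains $p_j$ in its interior, and we attach it to the $j$-th cell.

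\paragraph{Step 3. The homeomorphism $H_n$.} Choose one box $B$ in each column of $\cE_n$. The slabs and the inactive boxes of order $n+1$ contained in $B$ are disjoint boxes in $\inte B$. Using lemma~\ref{l.move}, define $H_n$ on $B$ so that:
\begin{itemize}
\item[--] the slab attached to a cell $a'$ is sent into $D(\tau(a'))$;
\item[--] each inactive box is sent into some label of order $n$.
\end{itemize}
If the open set $O=\Phi_{n-1}(U_n)$ is not contained in $E_n$, then $\mathbf{C_7}$ is automatic. Otherwise $O$ meets the interior of a box of order $n$, which we take as the chosen box $B$ of its column. We then also send a small box of $\inte B\setminus E_{n+1}$ into $O$, and this gives $\mathbf{C_7}$.

Extend $H_n$ along the columns by commutation with $R$, and by the identity elsewhere. This gives $\mathbf{C_1}$. For $g\in F_B$, the boxes of order $n+1$ in $gB$ are the images of those in $B$, by $\mathbf{A_1}$. Activity, slabs, parents and labels are all respected by $R_g$. So the two properties above hold in every box of $\cE_n$.

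Let $B'\in\cE_{n+1}$ be inactive. If $B'\subset E_n$, then $\diam\Psi_n(B')\leq2^{-n-1}$ by $\mathbf{C_3}$. Otherwise $\Psi_n(B')=\Psi_{n-1}(B')$, and the same bound follows from $\mathbf{C_2}$. This proves $\mathbf{C_4}$.

Let $y\in B'\in\cE_{n+1}$. The points $gy$, $g\in F_{B'}$, all have the same coordinates. So they fall outside the slabs in at most one active sub-column. By the definition of deep boxes, this sub-column has at most $2^{-n-1}|F_{B'}|$ elements. This proves $\mathbf{C_6}$.

\paragraph{Step 4. The labels of order $n+1$.} Now $\Psi_n$ is known. As the label of the $j$-th cell, take a small box around $p_j$, transported along the column. If it is small enough, it satisfies $\mathbf{C_3}$ and lies in the $j$-th slab of every active box of the column. Then $\mathbf{C_5}$ holds.
\end{proof}

\subsection{Proof of theorem~\ref{t.main} and of its corollaries}\label{ss.proof}

Assume condition~2. Then $Y$ is isomorphic over $R$ to $\Phi^{-1}(\Lambda)$, which is $\sigma$-compact and finite-dimensional. Invariant measures lift through $\Phi$ because $G$ is amenable. So condition~1 holds.

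Assume condition~1, and take the objects given by proposition~\ref{p.realise}. Proposition~\ref{p.limit} provides $f$ and $\Phi$. Above $\Omega$, the action $f$ is isomorphic to $S$ by propositions~\ref{p.paths} and~\ref{p.iso}. Above $M\setminus\Omega$, the map $\Phi$ is a bijection by proposition~\ref{p.fibres}. Since $\Omega$ and $\Lambda$ differ by a null set, condition~2 holds.

By $\mathbf{A_3}$ we have $\Omega\subset\overline\Lambda$. The points which are alone in their fibre form a residual set, by proposition~\ref{p.fibres}. Consequently $M$ is the only closed set mapped onto $M$ by $\Phi$. Applying this to orbit closures, we see that a point has a dense $f$-orbit whenever its image has a dense $R$-orbit. So minimality and transitivity are inherited. This proves theorem~\ref{t.main}.\qed

\begin{proof}[Proof of corollary~\ref{c.ergodic}]
Embed the given extension equivariantly in $M\times C$, with $C=(\{0,1\}^\NN)^G$. By the uniform ergodic decomposition~\cite{Var}, there are invariant Borel sets $M_0\subset M$ and $X_0\subset M_0\times C$ which carry $\mu$ and $\nu$ respectively, and no other invariant measure. We may assume that $R$ is free on $M_0$. Choose a compact set $K\subset X_0$ with $\nu(K)>0$, and apply theorem~\ref{t.main} to $Y=GK$ and $\Lambda=\pi(Y)$.
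\end{proof}

\paragraph{The main theorem of~\cite{BCL1}.} There $G=\ZZ$, the ergodic measure $\mu$ is aperiodic, and $A$ is a set charged by $\mu$ and by no other ergodic measure. One is given a skew product $h$ on $\bigcup_iR^i(A)\times C$, acting by homeomorphisms on the fibres, whose iterates are continuous on $A\times C$. Choose a compact set $K\subset A\cap\operatorname{Supp}\mu$ of non-periodic points with $\mu(K)>0$, and put $\Lambda=\bigcup_iR^i(K)$. The map $y\mapsto(h^i(y))_{i\in\ZZ}$ is continuous and injective on each $R^j(K)\times C$. So it identifies $\Lambda\times C$ with an admissible extension. The only invariant measure on $\Lambda$ is $\mu$, and it lifts because the fibre is compact \cite[section~1.5]{Arn}. Theorem~\ref{t.main} then gives \cite[theorem~1.3]{BCL1}.

\appendix
\part*{Appendices}
\renewcommand{\thesection}{\Roman{section}}

\section{The hypotheses of theorem~\ref{t.main}}\label{a.examples}

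The following obstruction is elementary and may well be known.

\begin{lemma}\label{l.eigen}
Let $f$ be a homeomorphism of a compact metrisable space. The set of pairs $(\nu,\lambda)$, where $\nu$ is an invariant measure and $\lambda$ is an eigenvalue of $(f,\nu)$, is $\sigma$-compact.
\end{lemma}

\begin{proof}
For a continuous function $\phi$, the spectral measure $\sigma_{\phi,\nu}$ depends continuously on $\nu$. So the condition $\sigma_{\phi,\nu}(\{\lambda\})\geq1/k$ defines a compact set of pairs. Take the union over $k\geq1$ and over a dense sequence of functions $\phi$.
\end{proof}

We shall also use the following consequence of Baire's theorem: a subset of the circle whose complement is countable and dense is not $\sigma$-compact.

\paragraph{Admissibility is not automatic.} Let $R$ be a minimal rotation of $\TT^2$. Let $V\subset\TT$ be the image of the $\QQ$-span of $1$ and of the two angles of $R$. Let $S$ be the product of $R$ with the map $(x,y)\mapsto(x,x+y)$ on $(\TT\setminus V)\times\TT$. The eigenvalues of the invariant measures of $S$ include $e^{2i\pi x}$ for all $x\notin V$, and no root of unity other than $1$. By lemma~\ref{l.eigen}, $S$ is isomorphic to no homeomorphism of $\TT^2$.

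\paragraph{The set $\Lambda$ must be $F_\sigma$.} Let $R(x,y)=(x,x+y)$ on $\TT^2$, and let $\Lambda$ be the set of all non-periodic points. Let $S$ be the product of $R_{|\Lambda}$ with the exchange of two points. Suppose that condition~2 holds. By lemma~\ref{l.eigen}, the set of $x$ such that $\delta_x\times\mathrm{Leb}$ has a lift with eigenvalue $-1$ is $\sigma$-compact. But it contains all the irrationals and no rational with odd denominator. So even a two-point extension cannot always be realised above the whole free part.

\paragraph{The action must be free on $\Lambda$.} Let $R$ be the identity of $\Lambda=\mathbb S^2$, and let $S=R\times h$ with $h$ an aperiodic Cantor homeomorphism. Every homeomorphism of $\mathbb S^2$ has a periodic orbit, so none is isomorphic to $S$.

\paragraph{The group must be amenable.} More precisely, the theorem fails for $G=\mathrm{SL}_3(\ZZ)$ acting on $\TT^3$. Let $\Lambda$ be an invariant $F_\sigma$ set of free points with Lebesgue measure $1$. For $p$ prime, let $N_p$ be the kernel of reduction modulo $p$. The extension $Y=\bigsqcup_p\Lambda\times G/N_p$ satisfies condition~1. Subgroups of finite index act ergodically on $\TT^3$. So the ergodic lifts of Lebesgue measure are the product measures $\nu_p$, and $\nu_p$ is ergodic for $N_q$ exactly when $q\neq p$.

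Suppose that condition~2 holds. View the $\nu_p$ as $f$-invariant measures on $\TT^3$, and let $\nu$ be a limit point as $p\to\infty$. It is a lift of Lebesgue measure. Each $N_q$ has property~(T), so its ergodic measures form a closed set, by a theorem of Glasner and Weiss~\cite{GW}. Thus $\nu$ is ergodic for every $N_q$, and hence for $G$. It must then equal some $\nu_q$, which is not ergodic for $N_q$. This is a contradiction.

\medskip
For infinite-dimensional extensions we have only the following weaker statement.

\begin{prop}\label{p.infinite}
Let $R$ be free, and let $S$ be a topological extension of $R$ on any compact metrisable space $Y$. There is a topological extension $f$ of $R$ on $M$, minimal if $R$ is, whose ergodic measures represent the same isomorphism classes over $R$ as those of $S$.
\end{prop}

\begin{proof}
Let $(u_k)$ be dense in $C(Y,[0,1])$. Let $J\subset[\frac13,\frac23]$ be a Cantor set of positive length $\ell$, and choose $\varepsilon_k>0$ with $\sum\varepsilon_k<\ell/4$. Let $G$ act trivially on $J^\NN$, and put
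$$K=\{(y,t)\in Y\times J^\NN:\ |u_k(y)-t_k|\geq\varepsilon_k\text{ for all }k\}.$$
This compact set is totally disconnected, since $t$ and the signs of the $u_k(y)-t_k$ separate its points. So $GK$ is admissible, and its ergodic measures have the form $\nu\times\delta_t$ with $\nu$ ergodic for $S$. For every $y$, the section of $K$ has measure at least $1/2$ for the product of the normalised Lebesgue measures. By Fubini's theorem, for each ergodic $\nu$ some $\nu\times\delta_t$ charges $K$, and is therefore carried by $GK$. Apply theorem~\ref{t.main} to $GK$, with $\Lambda=M$.
\end{proof}

\section{Proof of theorem~\ref{t.question}}

We use the classical fact that a homeomorphism between compact totally disconnected subsets of $\mathbb S^2$ extends to $\mathbb S^2$ \cite[section~13]{Moi}.

Every manifold is admissible. Conversely, consider an aperiodic automorphism isomorphic to a homeomorphism of an admissible space. This homeomorphism has no periodic point, since a periodic orbit carries an invariant measure. By proposition~\ref{p.cantor} and the fact above, it is isomorphic to the restriction of a homeomorphism $R$ of $\mathbb S^2$ to an invariant $F_\sigma$ set $\Lambda$ without periodic points. Propositions~\ref{p.boxes} and~\ref{p.castles}, and the marking of boxes in proposition~\ref{p.marks}, give a set $\Omega$ which differs from $\Lambda$ by a null set.

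Let $\Omega_m$ be the set of points which lie in an active box of order $n$ for all $n\geq m$. It is compact and totally disconnected. It is open in $\Omega_{m+1}$, by $\mathbf{A_1}$, and $R^{\pm1}(\Omega_m)\subset\Omega_{m+1}$ for large $m$. Give $\Omega=\bigcup_m\Omega_m$ the topology in which each $\Omega_m$ is compact and open. The Borel sets are unchanged, the space is locally compact and zero-dimensional, and $R$ is a homeomorphism of it. Embed its one-point compactification in $\mathbb S^2$ and extend $R$. This represents $\Omega$ as a closed invariant set of a homeomorphism $h$ of the plane.

Let $\rho\geq0$ be a continuous function on the plane which vanishes exactly on $\Omega$. Consider the homeomorphism
$$(x,t)\longmapsto\big(h(x),\ t+\tfrac12|t|+\rho(x)\big)$$
of $\RR^3$. It never decreases $t$, and it increases $t$ outside $\Omega\times\{0\}$. By Poincar\'e recurrence, $\Omega\times\{0\}$ is full. This proves the first two assertions.

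Finally, consider $(x,y)\mapsto(x,x+y)$ on $(\TT\setminus\QQ)\times\TT$. The eigenvalues of its invariant measures are $1$ and the points of the circle which are not roots of unity. This set is not $\sigma$-compact. For a homeomorphism of a manifold the corresponding set is $\sigma$-compact, by lemma~\ref{l.eigen} applied to the one-point compactification. So the two systems cannot be isomorphic.\qed

\end{document}
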